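\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\title[Lake vortices for Coriolis forces of any size]{Steady vortex pairs in the lake equation for Coriolis forces of any size: point vortices and shore sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
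\subjclass[2020]{76B47, 35Q35, 35J70}

\begin{document}

\begin{abstract}
Dekeyser proved that energy maximizing vortex pairs in a regular lake converge to point vortices, provided the Coriolis force is small. We treat forces of any size, in any bounded lake with continuous depth. Each part of the pair either converges to a point vortex at the predicted location or is entirely expelled onto the dry shore. Expulsion never occurs for a fixed integrable Coriolis parameter and impermeable shores. Under Dekeyser's hypotheses alone it does occur, and the limit can be a vortex sheet. On power-law beaches we find the sharp threshold for the formation of this sheet and compute its density, also when the force grows as the vortex shrinks. As an application, singular rotating pairs exist at every angular speed.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Statement of the problem}
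A \emph{lake} is a bounded connected open set $\Om\subset\R^2$ with a depth $b\in C(\cOm)$ that is positive in $\Om$. We write $\mathrm d\mu=b\dd x$ and call $Z=\{b=0\}\subset\partial\Om$ the \emph{dry shore}. The lake equations~\cite{CHL} with Coriolis parameter $f$ are
\[ \dv(bv)=0,\qquad \partial_tv+(v\cdot\nabla)v+fv^\perp=-\nabla P,\qquad v^\perp=(-v_2,v_1). \]
They transport the potential vorticity $\zeta=b^{-1}(\curl v+f)$ by a flow that preserves $\mu$. Let $K\zeta$ solve $-\dv(b^{-1}\nabla K\zeta)=b\zeta$ with zero boundary values, and let $\lambda\Psi$ be a background stream function with $f=\lambda\dv(b^{-1}\nabla\Psi)$. With $\nabla^\perp=(\partial_2,-\partial_1)$, the steady problem reads
\begin{equation}\label{steady}\tag{S}
\dv(b\zeta v)=0,\qquad v=b^{-1}\nabla^\perp(K\zeta+\lambda\Psi).
\end{equation}
By a principle going back to Arnold and Benjamin, and developed by Burton~\cite{Bu87}, solutions are found by maximizing the energy among the rearrangements of a given vortex.

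Dekeyser~\cite{D1} applied this principle to sign changing vortices of small area. He assumed that $b$ is regular enough for $K$ to have a Green's function expansion, and that $\lambda$ is small. He proved that each of the two parts concentrates at a maximum point of an explicit combination of $b$ and $\Psi$. Smallness keeps these points off the dry shore, and it also enters his concentration estimate quantitatively.

For $\Psi=0$, finer asymptotics were obtained in~\cite{D2}. Single vortices with a prescribed vorticity function were studied by de~Valeriola \& Van~Schaftingen~\cite{DV} and by Cao, Zhan \& Zou~\cite{CZZ}. The closest later work is that of Cao, Wan \& Zou~\cite{CWZ}, on single vortices of that kind in an irrotational background. Under similar regularity assumptions, they replace smallness by the hypothesis that the maximum point is unique and interior. When the background dominates, they show that the vortex approaches the maximum set of $\Psi$. They point out that it need not concentrate at one point, but do not identify the limit.

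We ask whether Dekeyser's theorem holds for all $\lambda$ and all lakes, and what the limit is when it does not.

\subsection*{Formal statement and results}
Fix $\tau\in[0,1]$ and put $\tau_+=\tau$, $\tau_-=1-\tau$. Fix a nonincreasing, right continuous $D:(0,\infty)\to[0,1]$ with
\[ D(0^+)=1,\qquad \int_0^\infty D(t)\dd t=1,\qquad \int_0^\infty t^{p-1}D(t)\dd t<\infty\quad\text{for some }p>1. \]
For small $\eps>0$ let $L=\log\frac1\eps$, and let $\mathcal R_\eps$ be the set of functions $\omega=\omega_+-\omega_-$ with
\[ \mu(\{\omega_\pm>t\})=\eps^2D(\eps^2t/\tau_\pm)\qquad(t>0), \]
where $\omega_\pm=0$ if $\tau_\pm=0$. Thus $\int\omega_\pm\dd\mu=\tau_\pm$ and $\|\omega\|_{L^p(\mu)}\le C\eps^{-2/p'}$. We maximize
\[ E_\eps(\omega)=\frac12\int_\Om\omega K\omega\dd\mu+\lambda L\int_\Om\Psi\omega\dd\mu \]
over $\mathcal R_\eps$. In terms of $\zeta=\omega/L$, this is the constraint of \cite[Theorem~A]{D1} and, up to the factor $L^2$, the energy of \cite[Section~3]{D1}.

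A family $\omega_\eps\in\mathcal R_\eps$ is \emph{almost maximizing} if $E_\eps(\omega_\eps)\ge\sup_{\mathcal R_\eps}E_\eps-o(L)$. By a \emph{limit} $\nu_\pm$ we mean a weak limit on $\cOm$ of $(\omega_\eps)_\pm\dd\mu$ along a sequence $\eps\to0$. Set
\[ \Phi_\pm=\frac{\tau_\pm b}{4\pi}\pm\lambda\Psi,\qquad M_\pm=\Big\{x\in\cOm:\Phi_\pm(x)=\max_{\cOm}\Phi_\pm\Big\}. \]

\begin{theorem}\label{thA}
Let $(\Om,b)$ be any lake, $\Psi\in C(\cOm)$ and $\lambda\in\R$. Then $E_\eps$ has a maximizer on $\mathcal R_\eps$. If $p\ge2$ and $\Psi\in H^1_{\rm loc}(\Om)$, then $\omega/L$ solves \eqref{steady} for every maximizer $\omega$.

If $\tau_\pm>0$, every limit $\nu_\pm$ of an almost maximizing family satisfies one of the following:
\begin{enumerate}
\item $\nu_\pm=\tau_\pm\delta_x$ with $x\in M_\pm$ and $b(x)>0$;
\item $\nu_\pm$ is carried by $M_\pm\cap Z$.
\end{enumerate}
\end{theorem}

The set $M_\pm\cap Z$ is empty for small $\lambda$, and the profiles of \cite[Theorem~A]{D1} are admissible with $p=2$. So Theorem~\ref{thA} contains that theorem, with no regularity required of $\Om$ or $b$. The circulation terms used in~\cite{D1} for lakes with islands change $E_\eps$ by $O(1)$, so they lead to almost maximizing families and are covered too.

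If $\inf b>0$, alternative (1) holds for all $\lambda$. The same is true for a degenerate depth, as soon as the Coriolis parameter is integrable and the background flow does not cross the boundary.

\begin{theorem}\label{thB}
Assume that $\partial\Om$ has finitely many components, none of them a point. Let $\Psi\in C(\cOm)\cap H^1_{\rm loc}(\Om)$ be constant on each component, with $\dv(b^{-1}\nabla\Psi)\in L^1(\Om)$. If $\tau_\pm>0$, then $M_\pm\cap Z=\emptyset$ for every $\lambda\in\R$. Hence alternative {\rm(1)} always holds.
\end{theorem}

We next describe the second alternative. Let $d=\operatorname{dist}(\cdot,\partial\Om)$ and assume
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\Om\text{ is simply connected and of class }C^3,\qquad p=2,\qquad\tau>0,\\
b=a\,d^\alpha,\qquad\Psi=-q\,d^\gamma,\qquad\alpha>0,\qquad0<\gamma\le1+\alpha,
\end{gathered}
\end{equation}
where $a$ is Lipschitz, $q$ is continuous, and both are positive on $\cOm$. The exponent $\gamma=1+\alpha$ corresponds to a current of finite nonzero speed along the shore. The background pushes $\omega_+$ towards the shore and $\omega_-$ away from it, so we only discuss $\nu_+$. Let $\sigma$ be the probability measure on $\partial\Om$ proportional to
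\[ a\,q^{-(1+\alpha)/\gamma}\dd s,\qquad s=\text{arc length}. \]
In the next two theorems $\lambda=\lambda_\eps$ may depend on $\eps$, and $\nu_+$ is any limit of exact maximizers.

\begin{theorem}\label{thC}
Assume \eqref{H} with $\gamma\le\alpha$, let $\lambda_\eps\to\lambda\in(0,\infty]$, and put $\lambda_c=\frac{\tau}{4\pi}\sup_\Om b/|\Psi|$.
\begin{enumerate}
\item If $\lambda<\lambda_c$, then $\nu_+=\tau\delta_x$ with $x\in M_+\cap\Om$.
\item If $\lambda>\lambda_c$, then $\nu_+=\tau\sigma$.
\item If $\lambda=\lambda_c$, then $\nu_+$ is either a single Dirac mass or $\tau\sigma$.
\end{enumerate}
\end{theorem}

For example, take $\Om=B(0,1)$, $b=\frac14(1-|x|^2)^2$ and $\Psi=-b$. These data satisfy the hypotheses of \cite[Theorem~A]{D1}, and the background has finite energy. For every $\lambda>\tau/4\pi$ the positive part converges to a uniform sheet on the unit circle. So the restriction on $\lambda$ in that theorem cannot simply be deleted.

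If $\gamma>\alpha$, then $M_+\subset\Om$ for each fixed $\lambda$, and the transition takes place as $\lambda_\eps\to\infty$. To locate it, let $\Pi=\{y\in\R^2:y_2>0\}$, $\mathrm d\mu_\Pi=y_2^\alpha\dd y$, and
\[ Q_\Pi(\eta)=\sup_{\varphi\in C^1_c(\Pi)}\Big\{2\int_\Pi\eta\varphi\dd\mu_\Pi-\int_\Pi\frac{|\nabla\varphi|^2}{y_2^\alpha}\dd y\Big\},\qquad I_\Pi(\eta)=\int_\Pi y_2^\gamma\eta\dd\mu_\Pi. \]
Let $\mathcal A$ consist of the functions $\eta_0\one_U$, where $U\subset\Pi$ is bounded and $\eta_0\ge0$ satisfies $\mu_\Pi(\{\eta_0>t\})=D(t/\tau)$ for $t>0$. Define
\[ S=\sup_{\eta\in\mathcal A\setminus\{0\}}\frac{Q_\Pi(\eta)}{2I_\Pi(\eta)},\qquad
\kappa_c=S\max_{\partial\Om}\frac{a^{(2+\gamma)/(2+\alpha)}}{q},\qquad
\kappa_\eps=\lambda_\eps\,\eps^{\frac{2(\gamma-\alpha)}{2+\alpha}}\log\frac1\eps. \]

\begin{theorem}\label{thD}
Assume \eqref{H} with $\gamma>\alpha$, and let $\lambda_\eps\to\infty$ and $\kappa_\eps\to\kappa\in[0,\infty]$. Then $0<\kappa_c<\infty$ and
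\[ \nu_+=\theta\sigma+\sum_{j=1}^nm_j\delta_{z_j},\qquad\theta\ge0,\quad0\le n<\infty,\quad m_j>0,\quad z_j\in\partial\Om. \]
\begin{enumerate}
\item If $\kappa>\kappa_c$, then $\nu_+=\tau\sigma$. If $\kappa<\kappa_c$, then $n\ge1$.
\item There is $\kappa_0>0$, depending only on $\Om,b,\Psi,D,\tau$, such that $\nu_+=\tau\delta_z$ if $\kappa<\kappa_0$. If $\kappa=0$, then $z$ maximizes $a^\gamma/q^\alpha$ on $\partial\Om$.
\item For vortex patches, $D=\one_{(0,1)}$, the limit is a single Dirac mass for all $\kappa<\kappa_c$. For $\kappa=\kappa_c$ it is either a single Dirac mass or $\tau\sigma$.
\item There are profiles $D$ for which both $\theta>0$ and $n\ge1$, for all $\kappa$ in a nonempty open interval.
\end{enumerate}
\end{theorem}

We do not decide between the alternatives exactly at the thresholds, nor do we compute the weights $\theta,m_j$ of a mixed limit.

Finally, we remove the bound on the angular speed from \cite[Theorem~B]{D1}. (Rotating patches of fixed size were obtained by bifurcation in~\cite{HHRZ}.)

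\begin{theorem}\label{thE}
Let $\Om=B(0,1)$, let $b=b(|x|)$ be any radial depth, $p=2$, and $\Psi(x)=-\int_{|x|}^1sb(s)\dd s$. For every $\lambda\in\R$, each maximizer generates a solution of the lake equations with $f=0$ that rotates rigidly with angular speed $\lambda$. If $\tau_\pm>0$, every limit is $\nu_\pm=\tau_\pm\delta_x$ with $x\in M_\pm\setminus Z$.

If moreover $\tau>0$ and $b=a\,d^\alpha$ as in \eqref{H}, then Theorem~\ref{thD} applies to speeds $\lambda_\eps\to\infty$, with $\gamma=1+\alpha$, with $\sigma$ uniform, and with $\kappa_c=(1+\alpha)S\,a(1)^{1/(2+\alpha)}$.
\end{theorem}

\subsection*{Method and insights of the proof}
\textit{In section~1} we replace the Green's function expansion of~\cite{D1} by a local estimate for $K$, which has the sharp leading constant and uses only upper bounds on $b$. It combines the Courant--Lebesgue choice of a good circle with Talenti's level set argument~\cite{Ta}. \textit{Section~2} recalls the existence theory. \textit{In section~3} we prove Theorems~\ref{thA} and~\ref{thB}. As in Lions' concentration-compactness principle~\cite{Li}, only atoms contribute to the limit of the quadratic energy. Theorem~\ref{thB} follows from a capacity argument.

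\textit{In section~4} we study the shore. There the leading order energy does not distinguish between measures, and we use the Euler--Lagrange equation. Away from finitely many atoms, the flow induced by the vortex is negligible against the background, and homogeneity then forces the density $\sigma$. The atoms are governed by a half-plane problem of the type studied by Burton~\cite{Bu88} and Badiani \& Burton~\cite{BB} for vortex pairs and rings. Rotating pairs are treated \textit{in section~5}, and a boundary estimate for $K$ is proved \textit{in the appendix}.

\section{The stream function}

\subsection{Functional framework}
Let $\Hz$ be the completion of $C^1_c(\Om)$ for $\|\varphi\|^2=\int_\Om b^{-1}|\nabla\varphi|^2\dd x$. Since $b$ is bounded, $\Hz$ embeds in $H^1_0(\Om)$, hence compactly in $L^{p'}(\mu)$. We extend its elements by zero. For $\xi\in L^p(\mu)$, define $K\xi\in\Hz$ by $\langle K\xi,\varphi\rangle=\int\xi\varphi\dd\mu$ for all $\varphi\in\Hz$. The operator $K$ is compact, symmetric and injective, and
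\begin{equation}\label{dual}
Q(\xi):=\int_\Om\xi K\xi\dd\mu=\sup_{\varphi\in\Hz}\Big\{2\int_\Om\xi\varphi\dd\mu-\|\varphi\|^2\Big\}.
\end{equation}
The function $K\xi$ is continuous in $\Om$ by the De~Giorgi--Nash theorem \cite[Theorem~8.22]{GT}.

We use the following fact without further mention: if $u\in\Hz$, $\varphi\in H^1_{\rm loc}(\Om)$, $0\le\varphi\le|u|$ and $\|\varphi\|<\infty$, then $\varphi\in\Hz$. Indeed, let $u_n\in C^1_c(\Om)$ tend to $u$ in $\Hz$ and almost everywhere. The functions $\min\{\varphi,|u_n|\}$ have compact support, are bounded in $\Hz$, and tend to $\varphi$ almost everywhere.

Let $\xi\ge0$ have \emph{mass} $m=\int\xi\dd\mu$. Testing with $(K\xi)_-$ shows that $K\xi\ge0$, and testing with $\min\{K\xi,t\}$ gives
\begin{equation}\label{trunc}
\|\min\{K\xi,t\}\|^2\le tm\qquad(t>0).
\end{equation}

\subsection{A local estimate}
\begin{lemma}\label{local}
Let $0\le\xi\in L^p(\mu)$ have mass $m>0$, and let $u=K\xi$. Let $x\in\Om$ and $0<r\le R$, with $|B(x,R)\setminus\Om|\ge c_0R^2$. Put $B=B(x,r)$ and $\beta_s=\sup_{\Om\cap B(x,s)}b$. There is $C_0$, depending only on $c_0>0$, such that for all $t\ge C_0m\beta_R\log(2R/r)$ and all $\eps>0$,
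\[ u(x)\le t+\frac{\beta_r}{4\pi}\bigg[\log_+\Big(\frac{\beta_r\,|B\cap\{u>t\}|}{\eps^2}\Big)\int_B\xi\dd\mu+p'\eps^{2/p'}\|\xi\|_{L^p(B,\mu)}\bigg]. \]
\end{lemma}
\begin{proof}
Let $u_t=\min\{u,t\}$ and $X^2=\int_{B(x,R)}|\nabla u_t|^2$, so that $X^2\le\beta_Rtm$ by \eqref{trunc}. As $u_t$ vanishes on a fixed proportion of $B(x,R)$, Poincar\'e's inequality provides a circle centered at $x$, of radius in $(R/2,R)$, on which the mean of $u_t$ is at most $CX$. By Cauchy--Schwarz, the means on the circles of radii $s<s'<R$ differ by at most $X(\log(s'/s))^{1/2}$. By Fubini, there is $r'\in(r/2,r)$ such that the trace of $u_t$ on $\partial B(x,r')$ has oscillation at most $CX$. On that circle,
\[ u_t\le C\big(\beta_Rtm\log(2R/r)\big)^{1/2}<t \]
if $C_0$ is large. Hence $\varphi=(u-t)_+\one_{B(x,r')}$ belongs to $\Hz$.

Let $A(s)=|\{\varphi>s\}|$. By H\"older's inequality, the integral of $\xi\dd\mu$ over a subset of $B$ of area $A$ is at most
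\[ g(A)=\min\Big\{\int_B\xi\dd\mu,\ (\beta_rA)^{1/p'}\|\xi\|_{L^p(B,\mu)}\Big\}. \]
Testing the equation with $\varphi_{s,k}=\min\{(\varphi-s)_+,k\}$ gives $\int|\nabla\varphi_{s,k}|^2\le\beta_rk\,g(A(s))$. The sharp Sobolev inequality $4\pi\|\varphi_{s,k}\|_{L^2}^2\le\|\nabla\varphi_{s,k}\|_{L^1}^2$ then yields
\[ 4\pi k^2A(s+k)\le\big(A(s)-A(s+k)\big)\,\beta_rk\,g(A(s)). \]
Letting $k\to0$, we get $4\pi\le-\beta_rA'(s)g(A(s))/A(s)$ for almost every $s\in(0,\operatorname{ess\,sup}\varphi)$. Since $A$ is monotone, integration gives
\[ u(x)-t\le\operatorname{ess\,sup}\varphi\le\frac{\beta_r}{4\pi}\int_0^{|B\cap\{u>t\}|}\frac{g(A)}{A}\dd A. \]
It remains to split this integral at $A=\eps^2/\beta_r$.
\end{proof}

The radius $R=2\diam\Om$ is admissible in every lake. In particular, $K$ is bounded from $L^p(\mu)$ to $L^\infty$.

For a bound in the other direction, let $\xi\ge0$ have mass $m$ and vanish outside $B(x,r)$, where $r<R$ and $\overline{B(x,R)}\subset\Om$. With $\beta=\inf_{B(x,R)}b$, a direct computation gives
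\begin{equation}\label{lower}
2\int\xi\varphi\dd\mu-\|\varphi\|^2\ge\frac{m^2\beta}{2\pi}\log\frac Rr\qquad\text{for}\quad\varphi(y)=\frac{m\beta}{2\pi}\log_+\frac{R}{\max\{r,|x-y|\}}.
\end{equation}

\subsection{Estimates on a beach}
In this subsection we assume \eqref{H}. Then $R=4d(x)$ is admissible in Lemma~\ref{local}, with $c_0$ independent of $x$. The following bound is proved in the appendix. Green's function estimates for smooth beaches go back to Bresch \& M\'etivier~\cite{BM}.

\begin{proposition}\label{kernel}
For $0\le\xi\in L^2(\mu)$ and $x\in\Om$,
\[ K\xi(x)\le Cd(x)^\alpha\int_\Om\log\Big(1+\frac{d(x)}{|x-y|}\Big)\xi(y)\dd\mu(y). \]
\end{proposition}

When $\gamma>\alpha$ we write $\vartheta=(\gamma-\alpha)/(2+\alpha)$. Note that $1-2\vartheta\ge\alpha/(2+\alpha)>0$.

\begin{corollary}\label{beach}
Let $0\le\xi\in L^2(\mu)$ have mass $m$. If $\xi=0$ on $B(x,r)$, then
\begin{equation}\label{far}
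K\xi(x)\le Cm\,d(x)^{1+\alpha}/r.
\end{equation}
Suppose that $m\le1$ and $\|\xi\|_{L^2(\mu)}\le C_1/\eps$. Then for $\delta\in(0,1]$ and $x\in\Om$,
\begin{equation}\label{sharp}
K\xi(x)\le(1+\delta)\frac{b(x)}{2\pi}\log_+\Big(\frac{d(x)^{1+\alpha/2}}{\eps}\Big)\int_{B(x,\delta d(x))}\xi\dd\mu+C_\delta\,d(x)^\alpha.
\end{equation}
If also $\gamma>\alpha$, then, with $C_*$ independent of $C_1$,
\begin{equation}\label{power}
K\xi\le Cm^{1-2\vartheta}\eps^{-2\vartheta}d^\gamma,\qquad\mu(\{K\xi>t\,d^\gamma\})\le(C_*/t)^{1/\vartheta}\quad(t>0).
\end{equation}
\end{corollary}
\begin{proof}
Estimate \eqref{far} is immediate. For \eqref{sharp}, apply Lemma~\ref{local} with $R=4d(x)$, $r=\delta'd(x)$ and the least admissible $t$. Here $\delta'\le\delta$ is chosen, independently of $x$, so that $\beta_r\le(1+\delta)b(x)$.

For \eqref{power}, let $s=|x-y|$ and $k(x,y)=d(x)^{\alpha-\gamma}\log(1+d(x)/s)$. If $s\ge d(x)$, then $k\le s^{\alpha-\gamma}$ because $\gamma\le1+\alpha$. If $s\le d(x)$, the logarithm is at most $C(d(x)/s)^{2\vartheta}$. In both cases
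\[ k(x,y)\le C\big(s^2(d(x)+s)^\alpha\big)^{-\vartheta}. \]
Both $\mu(B(x,s))$ and $\mu(B(y,s))$ are at most $Cs^2(d(x)+s)^\alpha$. So $\mu(\{k>t\})\le Ct^{-1/\vartheta}$ in either variable, uniformly in the other. Since $\vartheta<1/2$, Cauchy--Schwarz on $\{k>t\}$ gives
\[ \int k(x,y)\xi(y)\dd\mu(y)\le tm+C\eps^{-1}t^{1-1/(2\vartheta)}. \]
The choice $t=(m\eps)^{-2\vartheta}$ proves the first bound. Integrating in $x$ first, we get $\int_Ud^{-\gamma}K\xi\dd\mu\le C\mu(U)^{1-\vartheta}$ for every measurable $U$. The choice $U=\{K\xi>td^\gamma\}$ proves the second.
\end{proof}

\section{Maximization of the energy}

We use \cite[Theorem~A]{Bu87}: on a finite, separable, nonatomic measure space, a real, strictly convex and weakly sequentially continuous functional on $L^p$ attains its maximum on the rearrangements of a given function, and each maximizer is almost everywhere a nondecreasing function of any subgradient at that point. The following consequence is as in \cite[Section~2]{D1}.

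\begin{proposition}\label{exist}
The energy $E_\eps$ has a maximizer on $\mathcal R_\eps$. Every maximizer satisfies
\[ \omega=F(\psi)\quad\text{a.e.},\qquad\psi=K\omega+\lambda L\Psi, \]
for some nondecreasing $F:\R\to[-\infty,\infty]$. If $p\ge2$ and $\Psi\in H^1_{\rm loc}(\Om)$, then $\omega/L$ solves \eqref{steady} in the sense of distributions.
\end{proposition}
\begin{proof}
Burton's theorem applies because $K$ is compact and injective. Let $F_n$ be the truncation of $F$ at $\pm n$. The field $F_n(\psi)\nabla^\perp\psi$ is the perpendicular gradient of a Lipschitz function of $\psi$, so it is divergence free. It converges to $\omega\nabla^\perp\psi$ in $L^1_{\rm loc}$ by dominated convergence.
\end{proof}

\section{Asymptotic behavior of maximizers in a general lake}

\subsection{The limit of the energy}
\begin{proof}[Proof of Theorem~\ref{thA}]
Only the statement on limits remains. Take distinct points $x_\pm\in\Om$ and disjoint closed balls of radius $R$ around them in $\Om$. Some element of $\mathcal R_\eps$ has its two parts supported in $B(x_\pm,C\eps)$. Insert in \eqref{dual} the difference of the two corresponding test functions \eqref{lower}. Letting $\eps\to0$, then $R\to0$, and optimizing over $x_\pm$, we find
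\begin{equation}\label{liminf}
\liminf_{\eps\to0}L^{-1}\max_{\mathcal R_\eps}E_\eps\ge\sum_\pm\tau_\pm\max_{\cOm}\Phi_\pm.
\end{equation}

Now let $\omega=\omega_\eps$ be almost maximizing, along a sequence for which both limits $\nu_\pm$ exist. Let $\varpi$ be a modulus of continuity of $b$. For small fixed $r$, Lemma~\ref{local} with $R=2\diam\Om$ gives
\[ K\omega_\pm(x)\le\frac{b(x)+\varpi(r)}{2\pi}\,L\int_{B(x,r)}\omega_\pm\dd\mu+C_r\qquad(x\in\Om). \]
By positivity, $Q(\omega)\le Q(\omega_+)+Q(\omega_-)$. Since $\{|x-y|\le r\}$ is closed, we obtain
\[ \limsup\frac{E_\eps(\omega)}{L}\le\sum_\pm\bigg(\iint_{|x-y|\le r}\frac{b(x)+\varpi(r)}{4\pi}\dd\nu_\pm(y)\dd\nu_\pm(x)\pm\lambda\int\Psi\dd\nu_\pm\bigg). \]
Let $r\to0$ and compare with \eqref{liminf}. This gives
\[ \sum_\pm\int_{\cOm}\Big[\big(\max\Phi_\pm-\Phi_\pm(x)\big)+\frac{b(x)}{4\pi}\big(\tau_\pm-\nu_\pm(\{x\})\big)\Big]\dd\nu_\pm(x)\le0. \]
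Both terms in the bracket are nonnegative. So $\nu_\pm$-almost every $x$ lies in $M_\pm$ and satisfies either $b(x)=0$ or $\nu_\pm(\{x\})=\tau_\pm$. This is the stated alternative.
\end{proof}

\subsection{Integrable Coriolis parameters}
\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that $z\in M_\pm\cap Z$, and let $\Gamma$ be the component of $\partial\Om$ containing $z$. The continuous function $g=\pm\lambda(\Psi(z)-\Psi)$ vanishes on $\Gamma$. By maximality, $g\ge cb$ with $c=\tau_\pm/4\pi>0$.

Choose a smooth $0\le\chi\le1$ equal to $1$ near $\Gamma$ and to $0$ near $\partial\Om\setminus\Gamma$. For $t>0$ put $\varphi_t=\min\{(g-t)_+/t,1\}$. Then $\chi\varphi_t$ is a bounded $H^1$ function with compact support in $\Om$, and $\nabla\chi$ vanishes near $\partial\Om$. Hence
\[ \int_\Om\chi\,\frac{\nabla\varphi_t\cdot\nabla g}{b}\le\|\dv(b^{-1}\nabla g)\|_{L^1}+\int_\Om\frac{|\nabla\chi||\nabla g|}{b}<\infty. \]
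We have $\nabla\varphi_t\cdot\nabla g=t|\nabla\varphi_t|^2$. This vanishes almost everywhere outside $\{t<g<2t\}$, and on that set $b\le2t/c$. Therefore $\int\chi|\nabla\varphi_t|^2\le C$, uniformly in $t$. The gradients of the $\varphi_{2^{-k}}$ are carried by disjoint sets, so
\[ \phi_n=\frac1n\sum_{k=n+1}^{2n}\varphi_{2^{-k}}\qquad\text{satisfies}\qquad\int_\Om\chi|\nabla\phi_n|^2\le\frac Cn. \]

Take $r_0$ such that $\chi=1$ on $B(z,r_0)$ and $\Gamma\not\subset B(z,r_0)$, and take a closed ball $B'\subset\Om\cap B(z,r_0)$. For large $n$ we have $\phi_n=1$ on $B'$, while $\phi_n=0$ near $\Gamma$. A circle $\partial B(z,r)$ that meets $B'$ also meets the connected set $\Gamma$, so it contains an arc in $\Om$ from $B'$ to $\Gamma$. Thus $1\le2\pi r\int_{\Om\cap\partial B(z,r)}|\nabla\phi_n|^2$ for almost every such $r$. Integrating in $r$ gives a positive lower bound for $\int\chi|\nabla\phi_n|^2$, independent of $n$. This is a contradiction.
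\end{proof}

\section{Asymptotic behavior of maximizers on a beach}

We assume \eqref{H} and $\lambda_\eps\to\lambda\in(0,\infty]$. We work along a sequence of maximizers $\omega=\omega_\eps$ for which $\rho_\eps=\omega_+\dd\mu$ converges to $\nu=\nu_+$, and we pass to subsequences freely. Put
\[ \Lambda=\lambda_\eps L,\qquad u=K\omega_+,\qquad w=\eps^{2/(1+\alpha)},\qquad\ell=\eps^{2/(2+\alpha)}. \]
A strip of width $w$ along the shore and a half disc of radius $\ell$ centered on it both have $\mu$-measure of order $\eps^2$. Note that $w=o(\ell)$, and that $\kappa_\eps=\Lambda\eps^{2\vartheta}=\Lambda\ell^{\gamma-\alpha}$ when $\gamma>\alpha$.

\subsection{Reduction to the positive part}
\begin{lemma}\label{negative}
There is $\delta_0>0$ such that $\omega_-=0$ on $\{d<2\delta_0\}$ for small $\eps$.
\end{lemma}
\begin{proof}
Let $F$ and $\psi$ be as in Proposition~\ref{exist}. Fix a closed ball in $\Om$ and $c>0$ such that $\Psi\le-2c$ on it. By \eqref{trunc} and Poincar\'e's inequality, $|\{u>c\Lambda\}|\le C/\Lambda\to0$. So $\mu(\{\psi\le-c\Lambda\})$ is bounded below. As $\mu(\{\omega<0\})\le\eps^2$, it follows that $F\ge0$ on $[-c\Lambda,\infty)$. By \eqref{sharp}, $\psi\ge-CLd^\alpha-C\Lambda d^\gamma$. This exceeds $-c\Lambda$ when $d$ is small, since $L\le C\Lambda$.
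\end{proof}

We take $\delta_0$ so small that normal coordinates are valid on the closure of $T=\{d<\delta_0\}$. Define
\[ V=qd^\gamma+\Lambda^{-1}K\omega_-,\qquad I(\xi)=\int_\Om V\xi\dd\mu,\qquad J(\xi)=\tfrac12Q(\xi)-\Lambda I(\xi), \]
so that $\psi=u-\Lambda V$. By \eqref{far} and $\gamma\le1+\alpha$,
\begin{equation}\label{V}
V\ge qd^\gamma\ \text{ on }\Om,\qquad V=(1+o(1))\,qd^\gamma\ \text{ uniformly on }T.
\end{equation}
If $\xi$ is a rearrangement of $\omega_+$ supported in $T$, then $\xi-\omega_-\in\mathcal R_\eps$, and maximality gives $J(\omega_+)\ge J(\xi)$. Choosing $\xi$ supported in $\{d\le Cw\}$, we obtain
\begin{equation}\label{strip}
J(\omega_+)\ge-C\Lambda w^\gamma.
\end{equation}
Since $Q(\omega_+)\le CL$, this implies $I(\omega_+)\le C/\lambda_\eps+Cw^\gamma$. In particular, \emph{$\nu$ is carried by $\partial\Om$ if $\lambda_\eps\to\infty$.}

\subsection{Identification of the sheet}
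In this subsection we assume that
\begin{equation}\label{strong}
\gamma\le\alpha,\qquad\text{or}\qquad\gamma>\alpha\ \text{ and }\ \liminf\kappa_\eps>0.
\end{equation}
Put $\varsigma=\alpha/(2+\alpha)$. There is a constant $C$ such that for every fixed $r>0$, uniformly in $x\in\Om$ and $0\le\xi\le\omega_+$,
\begin{equation}\label{small}
K\xi(x)\le\Lambda d(x)^\gamma\Big[C\Big(\int_{B(x,r)}\xi\dd\mu\Big)^{\varsigma}+o(1)\Big].
\end{equation}
For $\gamma\le\alpha$, this follows from \eqref{sharp} with $\delta\le r/\diam\Om$. For $\gamma>\alpha$, apply \eqref{power} to $\xi\one_{B(x,r)}$ and \eqref{far} to the remainder.

\begin{proposition}\label{structure}
If $\nu$ is carried by $\partial\Om$, then $\nu$ is the sum of $\theta\sigma$, for some $\theta\ge0$, and of finitely many atoms. If $\theta=0$, then $\rho_\eps(\{u>\frac12\Lambda qd^\gamma\})\to\tau$.
\end{proposition}
\begin{proof}
By Proposition~\ref{exist}, $\omega_+=G_\eps(V-u/\Lambda)$ with $G_\eps:\R\to[0,\infty]$ nonincreasing. By \eqref{V}, for each $k>1$ and small $\eps$,
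\begin{equation}\label{below}
\omega_+\ge G_\eps(kqd^\gamma)\quad\text{on }T.
\end{equation}
As $\mu(\{\omega_+>0\})=\eps^2$, this forces $G_\eps=0$ on $[Cw^\gamma,\infty)$.

For a closed arc $\Gamma\subset\partial\Om$, let $T_\Gamma$ be the set of points of $T$ that project onto $\Gamma$. Set
\[ \theta_\eps=\int_0^\infty G_\eps(t^\gamma)t^\alpha\dd t\ \int_{\partial\Om}a\,q^{-(1+\alpha)/\gamma}\dd s. \]
On $\{d\le Cw\}$, the functions $a$, $q$ and the Jacobian of the normal coordinates equal their boundary values up to factors $1+o(1)$. Using the monotonicity of $G_\eps$ and a dilation on each normal, we get for every fixed $k>0$
\begin{equation}\label{homog}
\int_{T_\Gamma}G_\eps(kqd^\gamma)\dd\mu=(1+o(1))\,k^{-(1+\alpha)/\gamma}\,\theta_\eps\,\sigma(\Gamma).
\end{equation}
By \eqref{below}, $\theta_\eps$ is bounded, and we may assume $\theta_\eps\to\theta$. The projections of $\rho_\eps|_T$ onto $\partial\Om$ converge to $\nu$. Letting $\eps\to0$ and then $k\downarrow1$ therefore gives $\nu\ge\theta\sigma$.

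Suppose now that $\nu(\{z\})<m$ for all $z\in\Gamma$. By compactness, there is $r>0$ such that $\rho_\eps(B(x,r))<m$ for all $x\in T_\Gamma$ and small $\eps$. By \eqref{V} and \eqref{small}, $V-u/\Lambda\ge(1-C_2m^\varsigma)qd^\gamma$ on $T_\Gamma$, with $C_2$ independent of $m$ and $\Gamma$. Define $m_0$ by $C_2m_0^\varsigma=1/2$. If $m\le m_0$, then \eqref{homog} gives, for the interior $\Gamma^\circ$ of the arc,
\[ \nu(\Gamma^\circ)\le(1-C_2m^\varsigma)^{-(1+\alpha)/\gamma}\,\theta\sigma(\Gamma). \]
There are only finitely many atoms of mass at least $m_0$. Taking $m=m_0$ shows that $\nu\le C\sigma$ away from them, so there are no other atoms. On arcs that avoid them we may then let $m\to0$, which gives $\nu=\theta\sigma$ there.

Finally, $\omega_+\le G_\eps(\frac12qd^\gamma)$ on $\{u\le\frac12\Lambda qd^\gamma\}$. By \eqref{homog}, this set carries mass $O(\theta_\eps)$.
\end{proof}

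\begin{corollary}\label{pure}
If $Q(\omega_+)\le2(1-\delta)\Lambda I(\omega_+)$ for some $\delta>0$ and all small $\eps$, then $\nu=\tau\sigma$.
\end{corollary}
\begin{proof}
By \eqref{strip}, $I(\omega_+)\le Cw^\gamma$. Hence $\rho_\eps(\{d>Rw\})\le CR^{-\gamma}$ for $R>0$, and $\nu$ is carried by $\partial\Om$. For $z\in\partial\Om$ and fixed $r,R$, Cauchy--Schwarz gives
\[ \rho_\eps\big(B(z,r)\cap\{d\le Rw\}\big)\le C\eps^{-1}\big(r(Rw)^{1+\alpha}\big)^{1/2}=C(rR^{1+\alpha})^{1/2}. \]
Letting $\eps\to0$, $r\to0$ and $R\to\infty$, in this order, shows that $\nu$ has no atom. Now apply Proposition~\ref{structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
If $\lambda<\lambda_c$, then $\max\Phi_+>0$, whereas $\Phi_+=0$ on $\partial\Om$. Our maximizers are almost maximizing for the parameter $\lambda$, so Theorem~\ref{thA} gives (1).

Let $\lambda\ge\lambda_c$ and $m^*=\max_x\nu(\{x\})$. By compactness, $\limsup_\eps\sup_x\rho_\eps(B(x,r))\to m^*$ as $r\to0$. Moreover $\tau b/4\pi\le\lambda_cV$ and $d^\alpha\le CV$. Using \eqref{sharp} and letting $\delta\to0$ after $\eps\to0$, we find
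\[ \limsup_{\eps\to0}\ \sup_\Om\frac{u}{2\Lambda V}\le\frac{m^*}{\tau}\,\frac{\lambda_c}{\lambda}. \]
Unless $\lambda=\lambda_c$ and $m^*=\tau$, the right side is less than $1$ and Corollary~\ref{pure} applies. This proves (2) and (3).
\end{proof}

\subsection{Concentration below the critical scale}
From now on $\gamma>\alpha$ and $\lambda_\eps\to\infty$.

\begin{proposition}\label{sub}
If $\kappa_\eps\to0$, then $\nu=\tau\delta_z$, where $z$ maximizes $a^\gamma/q^\alpha$ on $\partial\Om$. Moreover $\diam(\operatorname{supp}\rho_\eps)\le\lambda_\eps^{-1/2}$ for small $\eps$.
\end{proposition}
\begin{proof}
Put
\[ N=\frac1{2\vartheta}\log\frac1{\kappa_\eps},\qquad h=\Big(\frac N\Lambda\Big)^{1/(\gamma-\alpha)},\qquad\mathcal E=Nh^\alpha=\Lambda h^\gamma. \]
Then $N\to\infty$ and $\log(h^{1+\alpha/2}/\eps)=N+\frac1{2\vartheta}\log N$. Also $N\le L$, so $h\le1/\lambda_\eps\to0$. For $x\in\cOm$ and $m\ge0$ let
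\[ W(x,m)=\max_{t\ge0}\Big(\frac{m\,a(x)}{4\pi}t^\alpha-q(x)t^\gamma\Big)=c_{\alpha,\gamma}\Big(\frac{m^\gamma a(x)^\gamma}{q(x)^\alpha}\Big)^{1/(\gamma-\alpha)},\qquad c_{\alpha,\gamma}>0. \]

\emph{Step 1: the limit.} Fix $z\in\partial\Om$ and $t>0$. Place a rearrangement of $\omega_+$ in a ball of radius $C\eps h^{-\alpha/2}=o(h)$, centered at distance $th$ from $z$ along the inner normal. Apply \eqref{lower} with $R=\delta th$, and let $\delta\to0$ after $\eps\to0$. Optimizing over $t$ and $z$ gives
\begin{equation}\label{sublow}
\liminf J(\omega_+)/\mathcal E\ge\tau\max_{\partial\Om}W(\cdot,\tau)>0.
\end{equation}
For $x\in\Om$ write $t=d(x)/h$. We have $\Lambda V/\mathcal E\ge qt^\gamma$, and $u/\mathcal E\le Ct^\alpha(1+\log_+t)$ by \eqref{sharp}. So there is a constant $t_0$ such that $\psi\le0$ where $t>t_0$. Uniformly for $t\le t_0$, estimate \eqref{sharp} with arbitrary $\delta$ gives
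\begin{equation}\label{subup}
\frac{u(x)}{\mathcal E}\le\frac{a(x)t^\alpha}{2\pi}\rho_\eps(B(x,t_0h))+o(1).
\end{equation}
Let $m_\eps=\sup_x\rho_\eps(B(x,t_0h))$. Since $J(\omega_+)=\int(\frac12u-\Lambda V)\dd\rho_\eps$, we obtain
\[ \frac{J(\omega_+)}{\mathcal E}\le\int W(x,m_\eps)\dd\rho_\eps+o(1)\le\frac{m_\eps}{\tau}\int_{\partial\Om}W(z,\tau)\dd\nu(z)+o(1). \]
Comparison with \eqref{sublow} shows that $m_\eps\to\tau$, and that $\nu$ is a Dirac mass at a maximum point of $W(\cdot,\tau)$ on $\partial\Om$.

\emph{Step 2: the support.} Following Turkington~\cite{Tu}, we bound the level $\psi_*=\inf\{F>0\}$ from below. Since $\int\psi\dd\rho_\eps\ge J(\omega_+)$, there are $c>0$ and points $x=x_\eps$ with $\psi(x)\ge4c\mathcal E$. They satisfy $d(x)\le t_0h$. By \eqref{V}, we can fix $\delta<1/2$ such that $\Lambda V$ oscillates by at most $c\mathcal E$ on $B=B(x,\delta d(x))$ for small $\eps$.

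Suppose that $\psi_*\le c\mathcal E$, and put $t_1=c\mathcal E+\sup_B\Lambda V$. On $B\cap\{u>t_1\}$ we have $\psi>\psi_*$, so this set has $\mu$-measure at most $\eps^2$. As $\mathcal E/h^\alpha\to\infty$, the level $t_1$ is admissible in Lemma~\ref{local} with $R=4d(x)$. Since $\sup_Bb\le C\inf_Bb$, the lemma gives $u(x)\le t_1+Ch^\alpha$. Hence $\psi(x)\le2c\mathcal E+o(\mathcal E)$, a contradiction.

Thus $\psi\ge c\mathcal E$ at $\rho_\eps$-almost every point $y$. By \eqref{subup}, the ball $B(y,t_0h)$ then carries a mass bounded below. It must therefore meet a fixed ball of the same radius that carries mass $\tau-o(1)$. So the support has diameter at most $4t_0h\le\lambda_\eps^{-1/2}$.
\end{proof}

\subsection{The critical scale}
Assume $\kappa_\eps\to\kappa\in(0,\infty)$. By \eqref{sharp},
\[ u-\Lambda V\le Cd^\alpha\big(1+\log_+(d/\ell)\big)-c\,\ell^{\alpha-\gamma}d^\gamma\le C\ell^\alpha. \]
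So $Q(\omega_+)-\Lambda I(\omega_+)\le C\ell^\alpha$. Together with \eqref{strip} and $\Lambda w^\gamma=o(\ell^\alpha)$, this gives
\begin{equation}\label{size}
Q(\omega_+)+\Lambda I(\omega_+)\le C\ell^\alpha.
\end{equation}

We flatten the shore near $z\in\partial\Om$ in a way that respects $\mu$. Let $(s,d)$ be normal coordinates centered at $z$, with Jacobian $\mathsf j$, which is of class $C^1$. Define $\tilde d\ge0$ and the chart $Y_z$ by
\[ a(z)\,\tilde d^{\,1+\alpha}=(1+\alpha)\int_0^d(a\mathsf j)(s,t)\,t^\alpha\dd t,\qquad Y_z=\frac{a(z)^{1/(2+\alpha)}}{\ell}\,(s,\tilde d). \]
The ratio $\tilde d/d$ is Lipschitz and equals $1$ at $z$. So $x\mapsto(s,\tilde d)$ is bi-Lipschitz near $z$, and its differential is within $O(|x-z|)$ of an isometry. By construction, $Y_z$ carries $\mu$ exactly to $\eps^2\mu_\Pi$. Put
\[ \hat a=a^{2/(2+\alpha)},\qquad\hat q=q\,a^{-\gamma/(2+\alpha)},\qquad\text{so that}\quad\kappa_c=S\max_{\partial\Om}\hat a/\hat q. \]
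Let $\xi=\eps^{-2}\eta\circ Y_z\ge0$ and $\varphi=\tilde\varphi\circ Y_z$ be supported in $B(z,3r)$. Then $\int\xi\varphi\dd\mu=\int\eta\tilde\varphi\dd\mu_\Pi$, and
\begin{equation}\label{transfer}
\|\varphi\|^2\simeq\frac1{\hat a(z)\ell^\alpha}\int_\Pi\frac{|\nabla\tilde\varphi|^2}{y_2^\alpha}\dd y,\qquad\Lambda I(\xi)\simeq\kappa\,\hat q(z)\ell^\alpha I_\Pi(\eta).
\end{equation}
Here $\simeq$ means equality up to a factor that tends to $1$ as $r,\eps\to0$, uniformly in the functions. Define
\[ J_z(\eta)=\tfrac12\hat a(z)Q_\Pi(\eta)-\kappa\,\hat q(z)I_\Pi(\eta),\qquad e_\kappa=\sup_{z\in\partial\Om,\ \eta\in\mathcal A}J_z(\eta). \]

\begin{lemma}\label{critlow}
We have $0<S<\infty$ and $e_\kappa\le\liminf\ell^{-\alpha}J(\omega_+)<\infty$. If $\kappa<\kappa_c$, then $e_\kappa>0$.
\end{lemma}
\begin{proof}
Fix $z$ and $\eta\in\mathcal A$. The function $\xi=\eps^{-2}\eta\circ Y_z$ is supported in $B(z,O(\ell))$. By \eqref{dual} and \eqref{transfer}, $\liminf\ell^{-\alpha}Q(\xi)\ge\hat a(z)Q_\Pi(\eta)$. By \eqref{power}, $Q(\xi)\le C\eps^{-2\vartheta}\int d^\gamma\xi\dd\mu\le C\ell^\alpha I_\Pi(\eta)$, with $C$ independent of $\eta$. Hence $S<\infty$. The positivity of $S$ and the last assertion follow from the definitions.

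By the definition of $\mathcal A$, there is $\xi'\ge0$ supported in $\{d\le Cw\}$, with $\xi\xi'=0$, such that $\xi+\xi'$ is a rearrangement of $\omega_+$. By positivity of $K$,
\[ J(\omega_+)\ge J(\xi+\xi')\ge J(\xi)-C\Lambda w^\gamma\ge\ell^\alpha\big(J_z(\eta)-o(1)\big). \]
Finiteness follows from \eqref{size}.
\end{proof}

\begin{lemma}\label{critup}
Let $z_1,\dots,z_n$ be the atoms of $\nu$, with masses $m_j$, and let $\delta\in(0,1/2)$. For small $\eps$ there are $\eta_j\in\mathcal A$ with $\int\eta_j\dd\mu_\Pi\le m_j+\delta$ and
\begin{align*}
Q(\omega_+)&\le(1+\delta)\ell^\alpha\sum_{j=1}^n\hat a(z_j)Q_\Pi(\eta_j)+\delta\Lambda I(\omega_+),\\
\Lambda I(\omega_+)&\ge(1-\delta)\kappa\,\ell^\alpha\sum_{j=1}^n\hat q(z_j)I_\Pi(\eta_j).
\end{align*}
\end{lemma}
\begin{proof}
Fix a small $r$ such that the balls $B(z_j,4r)$ are disjoint. Write $\xi_j=\omega_+\one_{B(z_j,r)}=\eps^{-2}\eta_j\circ Y_{z_j}$ and $\xi_0=\omega_+-\sum_{j\ge1}\xi_j$. Then $\eta_j\in\mathcal A$. For $r$ small the mass bound holds, and the second inequality follows from \eqref{transfer}.

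The limits of $\xi_0\dd\mu$ have no atoms, so $K\xi_0\le o(\Lambda)d^\gamma$ by \eqref{small}. For $j\ge1$, estimate \eqref{far} gives $u_j:=K\xi_j\le C_rd^{1+\alpha}$ on $U_j=\Om\setminus B(z_j,2r)$. Therefore
\[ Q(\omega_+)\le\sum_{j\ge1}Q(\xi_j)+o(\Lambda)I(\omega_+). \]

Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on $B(z_j,2r)$ and supported in $B(z_j,3r)$. Testing with $\chi^2u_j$ gives $\|\chi u_j\|^2=Q(\xi_j)+R_j$, where
\[ R_j=\int_\Om\frac{u_j^2|\nabla\chi|^2}{b}\dd x\le C_r\int_{U_j}u_j\dd x. \]
The functions $g_k=\min\{k,1/b\}\one_{U_j}$ have mass at most $|\Om|$. By the symmetry of $K$ and \eqref{far},
\[ \int_{U_j}u_j\dd x=\lim_{k\to\infty}\int_\Om\xi_jKg_k\dd\mu\le C_r\int_\Om d^{1+\alpha}\xi_j\dd\mu\le C_rI(\omega_+). \]
So $R_j=o(\Lambda)I(\omega_+)$. Finally, \eqref{transfer} gives
\[ Q(\xi_j)-R_j=2\int\xi_j\chi u_j\dd\mu-\|\chi u_j\|^2\le(1+\delta)\hat a(z_j)\ell^\alpha Q_\Pi(\eta_j). \]
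To justify the last step, approximate $\chi u_j$ by $(\chi u_j-t)_+$ with $t\downarrow0$. These functions have compact support in $\Om$ by \eqref{power}.
\end{proof}

\subsection{Proof of Theorem~\ref{thD}}
The form of $\nu$ is given by Proposition~\ref{structure} if $\kappa>0$, and by Proposition~\ref{sub} if $\kappa=0$. Lemma~\ref{critlow} shows that $0<\kappa_c<\infty$.

\smallskip\noindent\emph{Proof of (1).} If $\kappa=\infty$, then $Q(\omega_+)\le C\kappa_\eps^{-1}\Lambda I(\omega_+)$ by \eqref{power}, and Corollary~\ref{pure} applies. The case $\kappa=0$ is Proposition~\ref{sub}. Let $0<\kappa<\infty$. Since $\hat aQ_\Pi\le2\kappa_c\hat qI_\Pi$ on $\mathcal A$, Lemma~\ref{critup} gives
\begin{equation}\label{ratio}
Q(\omega_+)\le\Big(\frac{2(1+\delta)\kappa_c}{(1-\delta)\kappa}+\delta\Big)\Lambda I(\omega_+).
\end{equation}
If $\kappa>\kappa_c$, take $\delta$ small and apply Corollary~\ref{pure}. If $\kappa<\kappa_c$, then Lemmas~\ref{critlow} and~\ref{critup} and \eqref{size} give
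\begin{equation}\label{split}
0<e_\kappa\le\sum_{j=1}^nJ_{z_j}(\eta_j)+C\delta+o(1),
\end{equation}
with $C$ independent of $\delta$. Hence $n\ge1$.

\smallskip\noindent\emph{Proof of (2).} There is $\kappa_0>0$ such that every maximizer whose parameters satisfy $\max\{\eps,1/\lambda_\eps,\kappa_\eps\}<\kappa_0$ has $\diam(\operatorname{supp}\rho_\eps)\le\lambda_\eps^{-1/2}$. Otherwise a sequence of counterexamples would contradict Proposition~\ref{sub}. So $\nu$ is a Dirac mass if $\kappa<\kappa_0$. The same proposition locates it when $\kappa=0$.

\smallskip\noindent\emph{Proof of (3).} Let $\eta^{[v]}(y)=\eta(v^{-1/(2+\alpha)}y)$. This dilation multiplies the $\mu_\Pi$-measure of the level sets by $v$, and
\begin{equation}\label{scaling}
Q_\Pi(\eta^{[v]})=v^{\beta+1-\vartheta}Q_\Pi(\eta),\qquad I_\Pi(\eta^{[v]})=v^{\beta}I_\Pi(\eta),\qquad\beta=1+\frac{\gamma}{2+\alpha}.
\end{equation}
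For patches, $\eta_j$ is $\tau$ times the indicator of a set of measure $v_j\le\min\{1,(m_j+\delta)/\tau\}$. Thus $\eta_j=\tilde\eta_j^{[v_j]}$ with $\tilde\eta_j\in\mathcal A$, and $J_{z_j}(\eta_j)\le v_j^\beta J_{z_j}(\tilde\eta_j)\le v_j^\beta e_\kappa$.

If $0<\kappa<\kappa_c$, insert this in \eqref{split}, and let $\eps\to0$ and then $\delta\to0$. We get $1\le\sum_j(m_j/\tau)^\beta$. As $\beta>1$ and $\sum_jm_j\le\tau$, there is a single atom, of mass $\tau$.

If $\kappa=\kappa_c$ and $\nu$ is not a single Dirac mass, then all $v_j$ are at most some fixed $v<1$ when $\delta$ is small. By \eqref{scaling}, inequality \eqref{ratio} then holds with $v^{1-\vartheta}\kappa_c$ in place of $\kappa_c$. Corollary~\ref{pure} gives $\nu=\tau\sigma$.

\smallskip\noindent\emph{Proof of (4).} By the second bound in \eqref{power}, there is $\kappa_*>0$, independent of $D$, such that $\mu(\{u>\frac12\Lambda qd^\gamma\})\le\eps^2/2$ when $\kappa_\eps>\kappa_*$. A set of this measure carries at most the mass $\tau\int_0^\infty\min\{D,\frac12\}\dd t<\tau$. By Proposition~\ref{structure}, $\theta>0$ whenever $\kappa>\kappa_*$.

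In view of (1), it remains to find $D$ with $\kappa_c>\kappa_*$. For $0<v<1/2$, let $D=1$ on $(0,\frac1{2(1-v)})$, $D=v$ on $[\frac1{2(1-v)},\frac1{2v})$, and $D=0$ afterwards. This profile is admissible. Fix a bounded set $U\subset\Pi$ with $\mu_\Pi(U)=1$. Then $\frac{\tau}{2v}(\one_U)^{[v]}\in\mathcal A$, and \eqref{scaling} gives $S\ge cv^{-\vartheta}$ with $c>0$ independent of $v$. So $\kappa_c>\kappa_*$ for small $v$.\qed

\section{Construction of rotating pairs of any speed}

\begin{proof}[Proof of Theorem~\ref{thE}]
The function $\Psi$ is of class $C^1$, vanishes on $\partial\Om$, and satisfies $b^{-1}\nabla\Psi=x$. Hence $\dv(b^{-1}\nabla\Psi)=2$, and Theorem~\ref{thB} gives the limits for every $\lambda$.

Let $\zeta=\omega/L$ for a maximizer $\omega$. Since $b^{-1}\nabla^\perp\Psi=-x^\perp$, Proposition~\ref{exist} gives $\dv(\zeta\nabla^\perp K\zeta)=\lambda\dv(b\zeta x^\perp)$. As in \cite[Section~4]{D1}, put $\tilde\zeta(t,x)=\zeta(e^{-i\lambda t}x)$. Rotations preserve $b$ and commute with $K$. Therefore, in the sense of distributions,
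\[ \partial_t(b\tilde\zeta)=-\lambda\dv(b\tilde\zeta x^\perp)=-\dv(\tilde\zeta\,\nabla^\perp K\tilde\zeta). \]
This is the vorticity form of the lake equations with $f=0$.

If $b=ad^\alpha$, then $\Psi=-qd^{1+\alpha}$, where $q$ is continuous and positive on $\cOm$ and equals $a(1)/(1+\alpha)$ on $\partial\Om$. So \eqref{H} holds with $\gamma=1+\alpha$, and the values of $\sigma$ and $\kappa_c$ follow from their definitions.
\end{proof}

\appendix
\section{Green's function estimate on a beach}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Decompose $\xi$ over dyadic annuli centered at $x$. Since $K:L^2(\mu)\to L^\infty$ is bounded, it suffices to prove the following: if $\xi\ge0$ has mass $m$ and vanishes on $B(x,r)$, with $r\le\diam\Om$, then
\begin{equation}\label{claim}
K\xi(x)\le Cm\,d(x)^\alpha\log\big(1+d(x)/r\big).
\end{equation}
Lemma~\ref{local}, with radii $\min\{r,d(x)\}$ and $4d(x)$, gives
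\begin{equation}\label{crude}
K\xi(x)\le Cm\,d(x)^\alpha\log\frac{8d(x)}{\min\{r,d(x)\}}.
\end{equation}
Let $s_0>0$ be a small constant depending on the lake. If $r\le8d(x)$ or $d(x)\ge s_0/2$, then \eqref{crude} implies \eqref{claim}.

Otherwise, let $z$ be the boundary point nearest to $x$, and put $s=\min\{r/4,s_0\}$ and $U=\Om\cap B(z,s)$. Then $x\in U$. For $y\in\Om\cap\overline U$, the function $\xi$ vanishes on $B(y,d(y))$. So \eqref{crude}, applied at $y$, gives
\begin{equation}\label{onU}
K\xi\le Cm\,d^\alpha\quad\text{on }\Om\cap\overline U.
\end{equation}

We improve the exponent with a barrier. Let
\[ \mathcal Lg=b\dv(b^{-1}\nabla g)=\Delta g-\Big(\alpha\frac{\nabla d}{d}+\frac{\nabla a}{a}\Big)\cdot\nabla g. \]
Near the shore, $\mathcal L(d^k)=k(k-1-\alpha)d^{k-2}+O(d^{k-1})$ almost everywhere. Write $\varrho=|\cdot-z|$. If $s_0$ is small, then on $U$
\begin{align*}
\mathcal L(\varrho^2d^\alpha)&\le-\tfrac\alpha2\varrho^2d^{\alpha-2}+2\alpha\varrho\,d^{\alpha-1}+5d^\alpha\le(2\alpha+5)d^\alpha,\\
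\mathcal L(2sd^{1+\alpha}-d^{2+\alpha})&=-(2+\alpha)d^\alpha+O(sd^\alpha)\le-d^\alpha.
\end{align*}
Thus $g=\varrho^2d^\alpha+(2\alpha+5)(2sd^{1+\alpha}-d^{2+\alpha})$ is a nonnegative weak supersolution in $U$, and $g\ge s^2d^\alpha$ on $\Om\cap\partial B(z,s)$.

By \eqref{onU}, for each $t>0$ the function $(K\xi-Cms^{-2}g-t)_+$ on $U$ has compact support in $U$. Since $\mathcal LK\xi=0$ in $U$, testing with this function shows that it vanishes. Hence $K\xi\le Cms^{-2}g$ in $U$. At the point $x$ we have $\varrho=d(x)<s$, so
\[ K\xi(x)\le Cm\,d(x)^{1+\alpha}/s\le Cm\,d(x)^{1+\alpha}/r. \]
As $r>8d(x)$, this is \eqref{claim}.
\end{proof}

\end{document}
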